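\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BW{\mathbb W}
\def\la{\langle}
\def\ra{\rangle}
\def\pt{\partial}
\def\calA{\mathcal A}
\def\calB{\mathcal B}
\def\calO{\mathcal O}
\def\calV{\mathcal V}

\begin{document}
\title{Rogers--Ramanujan polynomials and the knot $7_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{{\em Key words and phrases:} colored Jones polynomial,
non-commutative $A$-polynomial, cyclotomic expansion, telescoping,
Rogers--Ramanujan continued fraction, $7_4$.}

\begin{abstract}
We give an elementary proof of the theorem of Garoufalidis and Koutschan that
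determines the minimal-order recurrence of the colored Jones polynomial of the
knot $7_4$. The recurrence follows from six telescoping sums. It is minimal
because the Rogers--Ramanujan continued fraction satisfies no quadratic
equation over $\BQ(q)$, and a polynomial of degree five cannot divide a
nonzero polynomial of degree four. The proof requires neither a computer nor
the factorization of $q$-difference operators.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Notation}

We write $(x;q)_k=\prod_{j=0}^{k-1}(1-xq^j)$, and $\binom kj_q$ is the
$q$-binomial coefficient. Two kinds of sequences with values in $\BQ(q)$ occur.

On sequences indexed by the {\em color} $n$, the operator $M$ multiplies by
$q^n$ and $L$ replaces $n$ by $n+1$. If we identify sequences that agree for
large $n$, they form a vector space over $\BQ(q,M)$ on which $L$ is
invertible. We set $\BW=\BQ(q,M)\la L\ra/(LM-qML)$ and
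\[
  \xi=qM+M^{-1}.
\]

For a sequence $v=(v_k)_{k\geq0}$ indexed by the {\em summation variable} $k$
we use
\[
  y=q^{k+1},\qquad (Sv)_k=v^+_k=v_{k+1},\qquad \pt v=\frac{v^+-v}{y}.
\]

\subsection{The recurrence of the colored Jones polynomial}

The colored Jones function of a knot is annihilated by a nonzero element of
$\BW$ \cite{GL}. The annihilator of least order, which is unique up to a factor
in $\BQ(q,M)$, is the {\em non-commutative $A$-polynomial}. The AJ conjecture
\cite{Ga} compares its value at $q=1$ with the classical $A$-polynomial. It is
often more economical to allow a right-hand side in $\BQ(q,M)$. The recurrence
of least order of this kind is the {\em inhomogeneous} non-commutative
$A$-polynomial.

\subsection{Proving minimality}

Minimality is usually deduced from irreducibility at $q=1$, as in
\cite{Le,GS2}. For $7_4$ this fails, since the operator at $q=1$ is the product
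of a quadratic and a cubic. Garoufalidis and Koutschan \cite{GK} found the
recurrence with Chyzak's algorithm and then proved by computer that the
operator is irreducible in $\BW$. This took two exterior powers of order ten,
of 37 and 62 megabytes, and about $28{,}000$ cases of the algorithm qHyper. We
know of no other proof. Recently Li, Li and Sun \cite{LLS} gave an
irreducibility criterion in terms of residues and applied it to Whitehead
doubles.

We neither use nor prove irreducibility. We bound the order of every
recurrence from below, by turning it into a recurrence for the coefficients of
Habiro's cyclotomic expansion. The closest earlier work is that of
Garoufalidis and Sun \cite{GS1,GS2}, who passed from the cyclotomic
coefficients to the colored Jones polynomial for twist knots. Our change of
variables at $q=1$ in Section~\ref{sub.five} is a form of their map between
the $C$-polynomial and the $A$-polynomial. Operators are moved through the
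cyclotomic kernel in \cite{LLS} as well. Our auxiliary sums are variants of the
descendants of Garoufalidis and Kashaev \cite{GKa}, and
Section~\ref{sec.compute} is Zeilberger's creative telescoping \cite{Ze} done
by hand.

\subsection{The non-commutative $A$-polynomial of $7_4$}

Let $J=(J_n)_{n\geq1}$ be the colored Jones function of $7_4$, normalized as
in~\cite{GK}; see \eqref{eq.input} below.

\begin{definition}
An operator $\sum_{j=0}^d a_j(M)L^j$ with coefficients in $\BQ[q,M]$ is
{\em palindromic} if there are integers $c,m$ and a fixed sign with
$a_j(M)=\pm q^{cm/2}M^m a_{d-j}(q^{-c}M^{-1})$ for all $j$.
\end{definition}

\begin{theorem}[Garoufalidis--Koutschan]
\label{thm.main}
Let $P\in\BW$ and $b\in\BQ(q,M)$ be given by \eqref{eq.P}. Then
\[
  PJ=b\qquad(n\geq1)
\]
is the inhomogeneous non-commutative $A$-polynomial of $7_4$, and
$(L-1)b^{-1}P$ is an annihilator of $J$ of least order. The operator $P$ is
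palindromic of $(q,M,L)$-degree $(65,24,5)$. In terms of the polynomials
printed in \cite[App.~A]{GK}, we have $P=P_{7_4}$ and $b=-b_{7_4}$.
\end{theorem}

The last sign corrects a misprint, as Appendix~\ref{app.formula} explains. The
proof has two independent parts.
\begin{enumerate}
\item Six telescoping sums give the recurrence in closed form
(Section~\ref{sec.compute}).
\item The shifts of $J$ and the constant $1$ span a space of dimension at least
six (Section~\ref{sec.lower}).
\end{enumerate}
They are combined in Section~\ref{sec.proof}. The appendix multiplies out the
closed form. The only results we quote are the cyclotomic formula
\eqref{eq.input}, which is also the starting point of \cite{GK}, and Bailey's
lemma with its unit pair.

\section{The colored Jones polynomial of $7_4$}

\subsection{Rogers--Ramanujan polynomials}

Put $\alpha_j=(-1)^jq^{j(j-1)/2}(1-q^{2j+1})$. The cyclotomic expansion of
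double twist knots (\cite[Sec.~6]{La}, after \cite{Ha,Ma}) gives
\begin{equation}
\label{eq.input}
\begin{split}
  J_n&=\sum_{k=0}^{n-1}(-1)^kc_k^2\,q^{-kn-k(k+3)/2}
       (q^{n-1};q^{-1})_k(q^{n+1};q)_k,\\
  c_k&=(-1)^kq^{k(k+3)/2}(q;q)_k
       \sum_{j=0}^k\frac{q^{2j(j+1)}\alpha_j}{(q;q)_{k-j}(q;q)_{k+j+1}}.
\end{split}
\end{equation}
We first make a standard simplification; compare \cite[App.~A]{NRZS}. Call
$(A_k,B_k)$ a Bailey pair if
$B_k=\sum_{j\leq k}A_j/\big((q;q)_{k-j}(q;q)_{k+j+1}\big)$. Then
$(\alpha_k,\delta_{k,0})$ is a Bailey pair, and if $(A_k,B_k)$ is one, so is
$\big(q^{k^2+k}A_k,\ \sum_{j\leq k}q^{j^2+j}B_j/(q;q)_{k-j}\big)$ \cite{An}.
Define
\[
  R_{m,k}=\sum_{j=0}^kq^{j^2+mj}\binom kj_q,\qquad
  s_k=R_{1,k},\qquad w_k=qR_{2,k}.
\]
Two Bailey steps give $c_k=(-1)^kq^{k(k+3)/2}s_k$, and hence
\begin{equation}
\label{eq.J}
  J_n=\sum_{k\geq0}q^k(q^{1+n};q)_k(q^{1-n};q)_k\,s_k^2 .
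\end{equation}
The two $q$-Pascal rules give
$R_{m,k+1}=R_{m,k}+q^myR_{m+1,k}=R_{m+1,k}+q^{m+1}R_{m+2,k}$. Use the first
for $m=1,2$ and the second for $m=1$, and eliminate $R_{3,k}$. The result is
\begin{equation}
\label{eq.sw}
  s^+=s+yw,\qquad w^+=(1-y)w+qys^+,\qquad s_0=1,\quad w_0=q.
\end{equation}

\subsection{Two transforms}

Let $W_k=(qM;q)_k(q/M;q)_k$ and $V_k=(qM;q)_k(1/M;q)_k$, and put
\[
  \la v\ra=\sum_{k\geq0}q^kW_kv_k\quad(n\geq1),\qquad
  [v]=\sum_{k\geq0}q^kV_kv_k\quad(n\geq0).
\]
Both sums are finite at $M=q^n$. With $h=s^2$, equation \eqref{eq.J} says that
$J=\la h\ra$.

For a polynomial $\ell(y)$ of degree at most one over $\BQ(q,\xi)$, define
\[
  \calA_\ell=\frac{(1-qM)\,\ell(qM)}{1-qM^2}\,L
             +\frac{qM(1-M)\,\ell(1/M)}{1-qM^2}.
\]
Further, let
\[
  \calB=\frac{-1}{q(1-M)(1-M^2)}\,(1+M^3L^{-1})\,\calA_1,\qquad
  \epsilon=\frac{M}{q(1-M)^2}.
\]

\begin{lemma}
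\label{lem.AB}
We have $[\ell v]=\calA_\ell\la v\ra$ for $n\geq1$, and
$\la\pt v\ra=\calB\la v\ra+\epsilon v_0$ for $n\geq2$.
\end{lemma}

\begin{proof}
For the first formula, multiply
\[
  (1-qM^2)\,\ell(y)=\ell(qM)(1-yM)+\ell(1/M)\,M(y-qM)
\]
by $V_k$, and use $(1-yM)V_k=(1-qM)\,LW_k$ and $(y-qM)V_k=q(1-M)W_k$.

For the second, use $\calA_1\la v\ra=[v]$ and compare coefficients of $v_k$.
For $k=0$ both are $-1/q$. For $k\geq1$ the left side has
\[
  (W_{k-1}-W_k)/q=q^{k-1}(M+M^{-1}-q^k)W_{k-1}.
\]
So does the right side, since $V_k=(1-M^{-1})(1-q^kM)W_{k-1}$ and
$L^{-1}V_k=(1-M)(1-q^k/M)W_{k-1}$.
\end{proof}

\section{Computing the recurrence}
\label{sec.compute}

By Lemma~\ref{lem.AB}, a linear relation among $1$ and the sums $[\pt^lh]$,
$[y\,\pt^lh]$ for $l=0,1,2$ is a recurrence for $J_{n-2},\dots,J_{n+3}$. We now
find one.

\subsection{Six telescoping sums}

The kernel satisfies
\begin{equation}
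\label{eq.V}
  V_{k+1}=\big(1+q^k(y-\xi)\big)V_k.
\end{equation}
Summing $V_{k+1}v_{k+1}-V_kv_k$ over $k$ therefore gives, for every $v$,
\begin{equation}
\label{eq.tel}
  [(y-\xi)v^++q\,\pt v]=-v_0 .
\end{equation}
Besides $h=s^2$, we use the quadratic forms
\[
  e=\pt h=2sw+yw^2,\qquad f=w^2,\qquad g=(1-y)f,\qquad p=2sw-ys^2,
\]
and the linear forms $r=(1-y)s+w$ and $d=w-ys$. By \eqref{eq.sw},
\[
  r^+=s+w,\qquad d^+=(1-y)w,\qquad t:=p^+=qyh^++(1-y)e+yg .
\]
Together with $2sw=e-yf=e-f+g$, this yields the following table.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
 v & v^+ & q\,\pt v & v_0\\ \hline
 h & h+ye & qe & 1\\
 r^2 & h+e+g & q\big((2-y)h+e-f+g\big) & 1\\
 2rs-yr^2/q & (2-y)h+e & \big(q+(1-y)^2\big)h+(1-y)e+(q+1)f-yg & 1\\
 d^2 & (1-y)g & q(e-2f-yh) & 0\\
 p & t & q(qh^++h-e+f+g) & q\\
 yp/q & yt & qt+yh-e+f-g & q
\end{array}
\]
Write $H_i,E_i,F_i,G_i$ for $[y^ih],[y^ie],[y^if],[y^ig]$, and put $T=[t]$ and
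$K=[h^+]=H_0+E_1$. Row by row, \eqref{eq.tel} reads
\begin{align}
  [yh^+]&=\xi K-qE_0-1,\label{eq.r1}\\
  G_1&=qF_0+(\xi-q)(G_0+E_0)+(\xi-2q)H_0+(q-1)H_1-E_1-1,\label{eq.r2}\\
  G_1&=(q+1)F_0+(q+1-2\xi)H_0+\xi H_1+(1-\xi)E_0+1,\label{eq.r3}
\end{align}
\begin{align}
  [(y-\xi)(1-y)g]&=-q(E_0-2F_0-H_1),\label{eq.r4}\\
  {}[yt]&=\xi T-q(qK+H_0-E_0+F_0+G_0+1),\label{eq.r5}\\
  {}[(y-\xi)yt]&=-qT-H_1+E_0-F_0+G_0-q.\label{eq.r6}
\end{align}

\subsection{Elimination}

Shifting the identity $e=(1+y^2)p+yh+yd^2$ gives
\[
  \pt^2h=\pt e=q^2yt+2qh^++q(1-y)g+g-e .
\]
From \eqref{eq.r5}, and from \eqref{eq.r1}, \eqref{eq.r4}, \eqref{eq.r6}
respectively, we get
\begin{equation}
\label{eq.two}
\begin{split}
  [\pt^2h]&=q^2\xi T+(2q-q^4)K-q^3(H_0+F_0+1)+(q^3-1)E_0\\
          &\qquad+(1+q-q^3)G_0-qG_1,\\
  {}[(y-\xi)\pt^2h]&=-q^3T+q^2F_0+(q^2-\xi)G_0+G_1+(\xi-2q^2)E_0-E_1-q^3-2q .
\end{split}
\end{equation}
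It remains to remove $F_0$, $G_0$, $G_1$ and $T$. Replace $G_0$ by
$\gamma=G_0+3H_0-H_1+2E_0$. Equations \eqref{eq.r1}--\eqref{eq.r3} and
$T=q[yh^+]+E_0-E_1+G_1$ give
\begin{align*}
  F_0&=(\xi-q)\gamma-H_0-H_1+(q-1)E_0-E_1-2,\\
  G_1&=(q+1)(\xi-q)\gamma-2\xi H_0+(\xi-q-1)H_1\\
     &\qquad+(q^2-\xi)E_0-(q+1)E_1-2q-1,\\
  T&=(q+1)(\xi-q)\gamma+(q-2)\xi H_0+(\xi-q-1)H_1\\
     &\qquad+(1-\xi)E_0+(q\xi-q-2)E_1-3q-1 .
\end{align*}
Set $\theta=q^3+2q^2+q+1$ and
\[
  \pi=q^2(q+1)\xi^2-q\theta\xi+q^4+q^2+q+1,\qquad
  \tau=q(q-1)\big((q+1)^2\xi-\theta\big).
\]
After substitution, the two sums \eqref{eq.two} have these coefficients:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|l}
 Z & \text{coefficient of $Z$ in }[\pt^2h]
   & \text{coefficient of $Z$ in }[(y-\xi)\pt^2h]\\ \hline
 \gamma & \pi & -\tau\\
 H_0 & q^2(q-2)\xi^2+2q\xi-q^4+3q^3-q-3 & (1+2q^3-q^4)\xi-4q^2\\
 H_1 & q^2\xi^2-q(q^2+q+1)\xi+(q+1)^2 & -q^3\xi+q^4+q^3-q-1\\
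 E_0 & -q^2\xi^2+q(q+1)\xi-q^4+3q^3-2q-3 & (q^3+2)\xi-4q^2\\
 E_1 & q^3\xi^2-q^2(q+2)\xi-q^4+q^3+q^2+3q & -q^4\xi+q^4+2q^3-q^2-q-2\\
 1 & -q^2(3q+1)\xi+q(q+1)^2 & 3q^4-2q^2-4q-1
\end{array}
\]
Let $\kappa(Z)$ be $\tau$ times the first entry in row $Z$ plus $\pi$ times the
second. Since $\kappa(\gamma)=0$, we obtain
\begin{equation}
\label{eq.rel}
  [\lambda_2\,\pt^2h+\lambda_1\,\pt h+\lambda_0h]=\kappa(1),
\end{equation}
where
\[
  \lambda_2(y)=\tau+\pi(y-\xi),\quad
  \lambda_1(y)=-\kappa(E_0)-\kappa(E_1)y,\quad
  \lambda_0(y)=-\kappa(H_0)-\kappa(H_1)y .
\]

\subsection{The recurrence in closed form}

Define the operator $Q$ and the rational functions $\beta$ and $N$ by
\begin{align*}
  Q&=\calA_{\lambda_2}\calB^2+\calA_{\lambda_1}\calB+\calA_{\lambda_0},\\
  \beta&=\kappa(1)-\calA_{\lambda_1}\epsilon
         -\calA_{\lambda_2}(\calB+q^3+2q)\epsilon,\\
  N&=M^3\textstyle\prod_{i=-3}^{5}(1-q^iM^2),
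\end{align*}
and set
\begin{equation}
\label{eq.P}
  P=L^2NQ=\sum_{j=0}^5a_j(M)L^j,\qquad b(M)=N(q^2M)\,\beta(q^2M).
\end{equation}

\begin{proposition}
\label{prop.rec}
We have $PJ=b$ for $n\geq1$, and
$a_j(M)=-q^{60}M^{24}a_{5-j}(q^{-5}M^{-1})$.
\end{proposition}

\begin{proof}
Since $h_0=1$ and $(\pt h)_0=q^3+2q$, Lemma~\ref{lem.AB} turns \eqref{eq.rel}
into $QJ=\beta$ for $n\geq3$. This is the first claim.

The automorphism $M\mapsto1/(qM)$, $L\mapsto L^{-1}$ fixes $\xi$. It sends
$\calA_\ell$ to $\calA_\ell L^{-1}$ and $\calB$ to $L\calB L^{-1}$, hence $Q$
to $QL^{-1}$. Thus $M\mapsto1/(qM)$ exchanges the coefficients of $L^j$ and
$L^{1-j}$ in $Q$. It sends $N$ to $-q^{-12}M^{-24}N$, and the second claim
follows on replacing $M$ by $q^2M$.
\end{proof}

\section{No recurrence of order less than five}
\label{sec.lower}

\subsection{No quadratic relation}

The next lemma combines two classical arguments: Fatou's treatment of
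algebraic series with integer coefficients \cite{Fa}, and the descent which
shows that an infinite continued fraction is irrational.

\begin{lemma}
\label{lem.RR}
A binary quadratic form over $\BQ[q^{\pm1},y^{\pm1}]$ that vanishes at
$(s_k,w_k)$, with $y=q^{k+1}$, for all large $k$ is zero.
\end{lemma}

\begin{proof}
As $k\to\infty$, $R_{m,k}$ tends in $\BZ[[q]]$ to
$R_m=\sum_jq^{j^2+mj}/(q;q)_j$. These series have constant term $1$, converge
for $|q|<1$, and satisfy $R_m=R_{m+1}+q^{m+1}R_{m+2}$.

Suppose the form is nonzero. Scale it so that its coefficients lie in
$\BZ[q,y]$ and are not all divisible by $y$, and let $k\to\infty$. Then
$\rho=R_1/R_2\in\BZ[[q]]$ satisfies $A\rho^2+B\rho+C=0$ with
$A,B,C\in\BZ[q]$ not all zero.

This forces $\rho\in\BQ(q)$, as is clear if $A=0$. If $A\neq0$, the function
$A\rho$ is meromorphic in the unit disk and is a root of $z^2+Bz+AC$. So it is
bounded there, and hence holomorphic. By Parseval's identity its Taylor
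coefficients are square-summable. They are integers, so $A\rho$ is a
polynomial.

Hence there is a nonzero $u\in\BQ[[q]]$ such that $uR_1$ and $uR_2$ are
polynomials. Inductively, $uR_{m+2}=(uR_m-uR_{m+1})/q^{m+1}$ is both a nonzero
power series and a Laurent polynomial. It is therefore a nonzero polynomial, of
degree less than $\max(\deg uR_m,\deg uR_{m+1})$. This cannot hold for all
$m\geq1$.
\end{proof}

\subsection{From sums to summands}

By \eqref{eq.V}, multiplication by $\xi$ can be performed on the summand:
\begin{equation}
\label{eq.X}
  \xi\,[v]=[Xv],\qquad X=y+qy^{-1}(1-S^{-1}),
\end{equation}
with the convention $v_{-1}=0$.

\begin{lemma}
\label{lem.transfer}
Let $v^{(1)},\dots,v^{(m)}$ be sequences in $\BQ[q^{\pm1}]$. Suppose that
$1,[v^{(1)}],\dots,[v^{(m)}]$ satisfy a nontrivial linear relation over
$\BQ(q,M)$ for large $n$. Then there are $u_i\in\BQ[q^{\pm1}][\xi]$, not all
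zero, such that $\sum_{i=1}^mu_i(X)v^{(i)}$ vanishes for large $k$.
\end{lemma}

\begin{proof}
The $2k$ factors of $V_k$ vanish at $q=M=1$, so each $[v^{(i)}]$ converges in
$\BQ[[q-1,M-1]]$. If a nonzero element of this ring has lowest homogeneous part
$\Phi$, its value at $M=q^n$ is nonzero whenever $\Phi(1,n)\neq0$, hence for
large $n$. So after clearing denominators, the given relation holds in this
ring.

The ring $\BQ[q^{\pm1},M^{\pm1}]$ is spanned by $1$ and $M$ over
$\BQ[q^{\pm1}][\xi]$. The relation thus reads $\Psi+M\Psi'=0$, where $\Psi$ and
$\Psi'$ are combinations of $1$ and the $[v^{(i)}]$ over $\BQ[q^{\pm1}][\xi]$.
The involution $M\mapsto1/(qM)$ fixes $\xi$ and every $V_k$. Applying it shows
that $\Psi=\Psi'=0$. One of these is a nontrivial relation
$u_0+\sum_{i=1}^m u_i[v^{(i)}]=0$. It holds for every $n\geq0$, and
$u_1,\dots,u_m$ are not all zero.

Now $1=[\delta]$ for $\delta=(1,0,0,\dots)$. By \eqref{eq.X}, the sequence
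$v=u_0(X)\delta+\sum_{i=1}^m u_i(X)v^{(i)}$ has $[v]=0$ for all $n\geq0$. At
$M=q^n$ we have $V_n\neq0$ and $V_k=0$ for $k>n$, so $v=0$ by induction.
Finally, $u_0(X)\delta$ has finite support.
\end{proof}

\subsection{Five independent sums}
\label{sub.five}

\begin{proposition}
\label{prop.indep}
The sequences $1$, $[h]$, $[\pt h]$, $[y\,\pt h]$, $[\pt^2h]$, $[y\,\pt^2h]$,
taken for large $n$, are linearly independent over $\BQ(q,M)$.
\end{proposition}

\begin{proof}
Otherwise Lemma~\ref{lem.transfer} gives an operator
\[
  \calO=u_1(X)+\big(u_2(X)+u_3(X)y\big)\pt+\big(u_4(X)+u_5(X)y\big)\pt^2
\]
with $\calO h=0$ for large $k$. Dividing by a power of $q-1$, we may assume
that the $u_i$ do not all vanish at $q=1$. The operator lies in
$\BQ[q^{\pm1}]\la y^{\pm1},S^{\pm1}\ra/(Sy-qyS)$, which becomes commutative at
$q=1$.

Choose $i$ with $S^i\calO=\sum_{j\geq0}\omega_j(q,y)S^j$. Iterating
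\eqref{eq.sw} expresses $S^js$ as a linear form $\sigma_j$ in $s,w$ over
$\BZ[q,y]$. By Lemma~\ref{lem.RR}, $\sum_j\omega_j\sigma_j^2$ is the zero form.

From now on set $q=1$. The matrix of \eqref{eq.sw} becomes
$\left(\begin{smallmatrix}1&y\\y&1-y+y^2\end{smallmatrix}\right)$. Its
eigenvalues satisfy
\[
  \mu_1+\mu_2=2-y+y^2,\qquad \mu_1\mu_2=1-y,\qquad
  (\mu_1-\mu_2)^2=y^2(y^2-2y+5).
\]
We can write $\sigma_j=\mu_1^jx_1+\mu_2^jx_2$ with linear forms $x_1,x_2$. These
are independent because $\sigma_0=s$ and $\sigma_1=s+yw$ are. Comparing
coefficients of $x_1^2$, $x_1x_2$, $x_2^2$ shows that $\calO$ vanishes at the
three distinct nonzero values $S=\mu_1^2,\ \mu_1\mu_2,\ \mu_2^2$.

Take $\xi=y+(1-S^{-1})/y$, the value of $X$, as a variable in place of $S$.
Then $S=1/D$ and $\pt=(\xi-y)/D$, where $D=y^2-\xi y+1$. So $D^2\calO$ is the
polynomial
\[
  U=u_1D^2+(u_2+u_3y)(\xi-y)D+(u_4+u_5y)(\xi-y)^2\in\BQ[\xi,y],
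\]
and $\deg_yU\leq4$. Moreover $U\neq0$. Indeed, $D$ is an irreducible quadratic
over $\BQ(\xi)$, so reducing $U=0$ modulo $D$ would give $u_4=u_5=0$, then
$u_2=u_3=0$, and then $u_1=0$.

Because of its three roots, $U$ is divisible in $\BQ(y)[\xi]$ by
\[
  (1-\mu_1\mu_2D)\cdot(1-\mu_1^2D)(1-\mu_2^2D)=yC_1\cdot y^2C_2,
\]
where
\begin{align*}
  C_1&=1+(1-y)(\xi-y),\\
  C_2&=C_1^2-(y^2-2y+5)D=(1-y)^2\xi^2-(y^3-2y^2-y-2)\xi-3y^2-4 .
\end{align*}
As a polynomial in $\xi$ over $\BQ[y]$, the product $C_1C_2$ is primitive: its
leading coefficient is $(1-y)^3$, and its value at $y=1$ is $4\xi-7\neq0$. By
Gauss's lemma it divides $U$ in $\BQ[\xi,y]$. This is impossible, since
$\deg_yC_1C_2=2+3=5$.
\end{proof}

\section{Proof of Theorem \ref{thm.main}}
\label{sec.proof}

Let $\calV$ be the $\BQ(q,M)$-span of $1$ and all $L^jJ$, $j\in\BZ$, with
sequences identified when they agree for large $n$. By Lemma~\ref{lem.AB} it
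contains the six sequences of Proposition~\ref{prop.indep}, so
$\dim\calV\geq6$.

A recurrence can be solved for its highest term and for its lowest term. An
inhomogeneous recurrence of order $m$ therefore gives $\dim\calV\leq m+1$, so
$m\geq5$. Proposition~\ref{prop.rec} provides the palindromic recurrence
$PJ=b$, and $a_5\neq0$ and $b\neq0$ by \eqref{eq.a5} and \eqref{eq.beta} below.
Thus it has minimal order. It is unique up to a factor in $\BQ(q,M)$, since two
non-proportional recurrences of order five would combine to one of lower order.

Since $b\neq0$, the shifts of $J$ alone span $\calV$. Hence every nonzero
annihilator of $J$ has order at least six, which is the order of
$(L-1)b^{-1}P$. The degrees and the agreement with \cite{GK} come from
multiplying out \eqref{eq.P}, which is done in Appendix~\ref{app.formula}.
\qed

\appendix

\section{The expanded formula}
\label{app.formula}

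\subsection{The operator}

Put $m_i=1-q^iM^2$, $\Lambda_l=\lambda_l(qM)$ and
$\bar\Lambda_l=\lambda_l(1/M)$. The substitution $M\mapsto1/(qM)$ takes
$\Lambda_l$ to $\bar\Lambda_l$. From the definition of the $\lambda_l$,
\[
  -M^3\Lambda_2=q^2(q+1)(M^4+1)-q\theta(M^3+M)+(2q^4+q^3+2q^2+2q+1)M^2 ,
\]
and the other two have the following coefficients, where $(i_0,i_1,\dots)$
stands for $i_0+i_1q+\cdots$.
\[
\begin{array}{l|l|l}
 & -\Lambda_1 & -\Lambda_0\\ \hline
 M^{-3} & q^2(2,3,1) & q^2(1,3,1,-1)\\
 M^{-2} & -q(2,3,7,7,5,1) & -q(1,3,6,5,6,0,-1)\\
 M^{-1} & (2,5,8,9,8,10,7,4) & (1,4,7,7,11,8,4,5,-2)\\
 1 & -q(3,8,13,14,8,9,8,3,1) & -q(3,7,15,12,7,12,5,2,-1)\\
 M & q^2(2,7,8,11,11,5,5,2,1) & q^2(3,7,9,14,8,4,6,-1)\\
 M^2 & -q^4(3,7,5,6,4,1,2) & -q^3(1,5,7,6,7,1,1)\\
 M^3 & q^6(2,3,1,2,1) & q^5(1,4,2,1,1)\\
 M^4 & -q^8(1,1) & -q^7(1,1)
\end{array}
\]
We have $m_1\calA_{\lambda_l}(1-M)^{-1}=\Lambda_lL+qM\bar\Lambda_l$ and
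\[
  (1-M)\,\calB\,(1-M)^{-1}
  =-\frac1{qm_0m_1}L-\frac{M(1+M^2)}{m_{-1}m_1}-\frac{M^4}{qm_{-1}m_0}L^{-1}.
\]
Composing these gives $a_{j+2}(q^{-2}M)=(1-q^jM)Nz_j/m_1$, where
\begin{align}
  z_3&=\frac{\Lambda_2}{q^2m_2m_3m_4m_5},\label{eq.a5}\\
  z_2&=\frac1{qm_2m_3}\left(\frac{q(q+1)M(1+q^3M^2)}{m_1m_5}\Lambda_2
       +\frac{M}{m_0m_1}\bar\Lambda_2-\Lambda_1\right),\notag\\
  z_1&=\frac{q^2M^2\big(1+q(q+1)^2M^2+q^4M^4\big)}{m_0m_1m_3m_4}\Lambda_2
       +\frac{(q+1)M^2(1+qM^2)}{m_{-1}m_0m_1m_3}\bar\Lambda_2\notag\\
     &\qquad-\frac{qM(1+q^2M^2)}{m_1m_3}\Lambda_1
       -\frac{M}{m_0m_1}\bar\Lambda_1+\Lambda_0.\notag
\end{align}
Multiplied out, $a_5$, $a_4$ and $a_3$ agree term by term with the polynomials
of the same names in \cite[App.~A]{GK}. The remaining three coefficients are
specified there by the symmetry of Proposition~\ref{prop.rec}. So $P=P_{7_4}$.
The highest powers of $q$ and of $M$ both occur in the leading term
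$-q^{64}(q+1)M^{24}$ of $a_3$, which gives the degree $(65,24,5)$.

\subsection{The right-hand side}

Let $\epsilon'=q^2M\epsilon/\big((1-qM)(q-M)\big)$ and
$\Delta=(\xi-q-1)(\xi-q^2-q^{-1})$. The definitions give
\[
  \calA_\ell\,\epsilon=\frac{\ell(1)}{\xi-q-1},\qquad
  \calB\epsilon=-\epsilon-\epsilon',\qquad
  \calA_\ell\,\epsilon'=\frac{q^2\ell(1/q)}{\Delta}.
\]
Therefore
\begin{equation}
\label{eq.beta}
\begin{split}
  \beta&=\kappa(1)-\frac{\lambda_1(1)+(q^3+2q-1)\lambda_2(1)}{\xi-q-1}
         +\frac{q^2\lambda_2(1/q)}{\Delta}\\
  &=-\frac{q^2}{\Delta}\Big(q^2(q^3+q^2-q+1)\xi^2-q(2q^5+2q^3+q^2-q+1)\xi\\
  &\qquad\qquad+q^8-q^7+q^5+2q^4+1\Big).
\end{split}
\end{equation}
The resulting $b$ is the negative of the polynomial $b_{7_4}$ in
\cite[App.~A]{GK}.

The sign can be confirmed from the values at $q=1$ listed there. With
$v_3=2M^4-5M^3+8M^2-5M+2$, they give
\[
  P_{7_4}\big|_{q=L=1}=M^2(M-1)^5(M+1)^9\,v_3\,(4M^2-7M+4).
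\]
At $q=1$ we have $s_k=2^k$, so \eqref{eq.J}, read in $\BQ[[q-1,M-1]]$, becomes a
geometric series with sum $M/(4M^2-7M+4)$. The right-hand side at $q=1$ must
then be $M^3(M-1)^5(M+1)^9v_3$. This agrees with \eqref{eq.beta} and is the
negative of the printed value. The homogeneous recurrence is not affected.

\end{document}
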